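\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega_\varepsilon}
\newcommand{\nG}{\nabla_\Gamma}
\newcommand{\dG}{\mathrm{div}_\Gamma}
\newcommand{\cG}{\mathrm{curl}_\Gamma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Sharp thin-film limit for Leray--Hopf solutions]{Navier--Stokes equations in a curved thin domain: sharp thin-film limit for Leray--Hopf solutions}
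\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35B25, 35Q30, 76D05; Secondary: 35R01, 76A20}
\keywords{Navier--Stokes equations, curved thin domain, Leray--Hopf solutions, thin-film limit, optimal error estimates}

\begin{abstract}
We study the Navier--Stokes equations with Navier slip in a domain of variable thickness of order $\ep$ around an arbitrary closed surface.
For data bounded in $L^2$ per unit thickness, we prove that every Leray--Hopf solution is within $C\ep/\sqrt{t}$ of the solution to the surface equations with averaged data.
The initial velocity need not be close to a two-dimensional field, nothing is assumed about Killing vector fields, and $C$ is independent of the friction coefficients.
Both the rate and the time weight are optimal.
For a domain centered on the surface and prepared data, the error of the average is of order $\ep^2$, which is also optimal.
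For unforced flows we determine exactly which domains admit an estimate uniform in time and friction.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem settings}
Let $\Gamma\subset\mathbb{R}^3$ be a closed surface with unit outward normal $n$, and let $g_0,g_1$ be functions on $\Gamma$ with $g:=g_1-g_0>0$. The curved thin domain
\[
\Om:=\{y+rn(y)\mid y\in\Gamma,\ \ep g_0(y)<r<\ep g_1(y)\}
\]
has two boundary components $\Gamma_\ep^i=\{r=\ep g_i\}$, $i=0,1$, with outward normal $n_\ep$. For a viscosity $\nu>0$ and friction coefficients $\gamma_\ep^0,\gamma_\ep^1\geq0$ we consider
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\partial_tu^\ep+(u^\ep\cdot\nabla)u^\ep-\nu\Delta u^\ep+\nabla p^\ep=f^\ep,\quad \mathrm{div}\,u^\ep=0&&\text{in }\Om,\\
&u^\ep\cdot n_\ep=0,\quad 2\nu[D(u^\ep)n_\ep]_{\tan}+\gamma_\ep^iu^\ep=0&&\text{on }\Gamma_\ep^i,\\
&u^\ep|_{t=0}=u_0^\ep,
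\end{aligned}\right.
\end{equation}
where $D(u)$ is the symmetric part of $\nabla u$. Miura \cite{M3} identified the limit of \eqref{NS} as $\ep\to0$. It is the following system for a tangential field $v$ on $\Gamma$:
\begin{equation}\label{Lim}
\left\{\begin{aligned}
&g(\partial_tv+\overline{\nabla}_vv)-2\nu\Bigl\{P\dG[gD_\Gamma(v)]-\frac{v\cdot\nG g}{g}\nG g\Bigr\}+\lambda v+g\nG q=gf,\\
&\dG(gv)=0,\qquad v|_{t=0}=v_0.
\end{aligned}\right.
\end{equation}
Here $\lambda$ is the limit of $\lambda_\ep:=(\gamma_\ep^0+\gamma_\ep^1)/\ep$, and the remaining notation is explained in Section \ref{S:Main}.

The convergence theorems of \cite{M3} concern strong solutions whose data satisfy
\begin{equation}\label{Old}
\|u_0^\ep\|_{H^1(\Om)}^2+\|f^\ep\|_{L^\infty(0,\infty;L^2(\Om))}^2\leq c\ep^{-1+\alpha},\qquad 0<\alpha\leq1,
\end{equation}
and have bounded averages. They require $\gamma_\ep^i\leq c\ep$, together with either a lower bound for the friction or a condition on the Killing fields of $\Gamma$. The rate obtained there is $\ep^{\alpha/4}$. Our aim is to remove these restrictions and find the exact rates.

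\subsection{Outline of main results}
Let $v^\ep$ solve \eqref{Lim} with $\lambda=\lambda_\ep$ and with the averages of $u_0^\ep$ and $f^\ep$ as data, and let $\bar v^\ep$ be its constant extension in the normal direction. If $\ep^{-1/2}u_0^\ep$ and $\ep^{-1/2}f^\ep$ are bounded in $L^2$, then every Leray--Hopf solution satisfies
\begin{equation}\label{Intro}
\ep^{-1/2}\|u^\ep(t)-\bar v^\ep(t)\|_{L^2(\Om)}\leq\frac{C\ep}{\sqrt{t}},\qquad0<t\leq T,
\end{equation}
with $C$ independent of $\gamma_\ep^0,\gamma_\ep^1\in[0,\infty)$ (Theorem \ref{T:Main}). The same theorem estimates the gradient, and removes the time weight for prepared data and bounded $\lambda_\ep$. In the class \eqref{Old} it gives the rate $\ep^{\alpha/2}$.

When $g_0=-g_1$ and $\gamma_\ep^0=\gamma_\ep^1$, the averaged velocity is approximated to order $\ep^2$ for prepared data (Theorem \ref{T:Second}). None of these rates can be improved (Proposition \ref{P:Opt}).

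Killing fields matter only for large times. Without forcing, an error of order $\ep$ for all $t\geq1$ and all friction coefficients holds exactly when $\Om$ has as many infinitesimal symmetries as the pair $(\Gamma,g)$ (Theorem \ref{T:Time}).

\subsection{Main ideas and outline of the proofs}
We construct an extension operator $E$ by a Piola transform adapted to the volume of the normal fibers of $\Om$. The field $Ev$ is exactly solenoidal and tangent to the boundary, and its strain has no leading-order transversal shear. Moreover, $E$ is a pointwise multiplication by a matrix, so it loses no derivatives. Its adjoint $S$ serves as the average. With this choice the time derivatives in \eqref{NS} and \eqref{Lim} correspond exactly, and all other errors involve only first derivatives of $u^\ep$.

A relative energy argument alone cannot give \eqref{Intro}, because the initial error may be of order one. We first estimate $Su^\ep-v^\ep$ in a negative norm, which shows that the error is $O(\ep)$ in $L^2$ of space and time. We then start the relative energy inequality at an intermediate time and average over that time. The second order estimate comes from a reflection symmetry of $E$. The estimate for large times comes from comparing the angular momenta of the two flows.

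\subsection{Literature overview}
The limit of the Navier--Stokes equations in flat thin domains and spherical shells was studied in \cite{RS,TZ96,TZ97,IRS}. General closed surfaces were treated in \cite{M1,M2,M3}, and the stationary problem, again with the rate $\ep^{\alpha/4}$, in \cite{M4}. Uniform Korn inequalities and their relation to Killing fields are due to Lewicka and M\"uller \cite{LM}, with further results in \cite{M1}.

The closest work is Miura's paper \cite{M5} on the shell $\{1<|x|<1+\ep\}$ with perfect slip. It bounds the error of a Leray--Hopf solution by $O(\ep)$ plus the errors of the data, and does so globally in time when the data are orthogonal to the rotations. Its method is weak--strong uniqueness with the extension $|x|\,v(x/|x|)$ and the corresponding weighted average. General surfaces are left open there, the stated difficulty being to find a suitable extension. Our operator $E$ supplies one, and Section \ref{SS:Rel} follows the strategy of \cite{M5}. The estimate \eqref{Intro} for unprepared data is not contained in \cite{M5} even for the sphere.

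Wang and Braunstein \cite{WB} prove Mosco convergence of the viscous forms on surfaces of revolution. They use a normal corrector to restore incompressibility, and find an $O(\ep^2)$ energy error for their recovery sequence in centered shells. Combining a negative norm estimate with a time-weighted energy estimate is a familiar device for nonsmooth data in numerical analysis; see \cite{Th}, and \cite{LRZZ} for the two-dimensional Navier--Stokes equations.

\subsection{Organization of this paper}
The results are stated in Section \ref{S:Main}. Section \ref{S:Pre} collects basic inequalities, and Section \ref{S:Ext} introduces $E$ and $S$. The error estimates are proved in Section \ref{S:SL} and their optimality in Section \ref{S:Opt}.

\section{Main results}\label{S:Main}
As in \cite{M3}, $\Gamma$ is closed, connected, oriented and of class $C^5$, and $g_0,g_1\in C^4(\Gamma)$. We always take $0<\ep\leq\ep_0$, where $\ep_0$ is small and depends only on $\Gamma,g_0,g_1$. Positive constants denoted by $c$ depend only on $\Gamma,g_0,g_1,\nu$. Those denoted by $C$ may also depend on the numbers $R$ and $T$ below. Neither depends on $\ep$, on the friction, or on the solution.

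We use the convention $(\nabla u)_{ij}=\partial_iu_j$. Let $Q=n\otimes n$ and $P=I_3-Q$, let $\nG$ be the tangential gradient, and let $W=-\nG n$. For a tangential field $v$, let $D_\Gamma(v)$ be the symmetric part of $P(\nG v)P$, let $\overline{\nabla}_vv=P(v\cdot\nG)v$, and put
\begin{gather*}
D_g(v):=D_\Gamma(v)+\frac{v\cdot\nG g}{g}Q,\qquad V(v):=-Wv+\frac{v\cdot\nG g}{g}n,\\
F(v):=\nG v+n\otimes V(v).
\end{gather*}
An overline denotes the constant extension in the normal direction. The averages are
\[
Mu(y):=\frac{1}{\ep g(y)}\int_{\ep g_0(y)}^{\ep g_1(y)}u(y+rn(y))\,dr,\qquad M_\tau u:=PMu.
\]

On $\Om$ we use normalized quantities:
\begin{gather*}
(u,\phi)_\ep:=\ep^{-1}(u,\phi)_{L^2(\Om)},\qquad\|u\|_{k,\ep}:=\ep^{-1/2}\|u\|_{H^k(\Om)},\\
\|h\|_{T,\ep}:=\Bigl(\int_0^T\|h\|_{0,\ep}^2\,dt\Bigr)^{1/2}.
\end{gather*}
Let $\cH_\ep=L^2_\sigma(\Om)$ and $\cV_\ep=\cH_\ep\cap H^1(\Om)^3$, and set
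\begin{align*}
a_\ep(u,\phi)&:=2\nu(D(u),D(\phi))_\ep+\sum_{i=0,1}\frac{\gamma_\ep^i}{\ep}(u,\phi)_{L^2(\Gamma_\ep^i)},\\
b_\ep(u_1,u_2,u_3)&:=-(u_1\otimes u_2,\nabla u_3)_\ep.
\end{align*}

\begin{definition}
Let $u_0^\ep\in\cH_\ep$ and $f^\ep\in L^2(0,T;L^2(\Om)^3)$. A \emph{Leray--Hopf solution} of \eqref{NS} is a weakly continuous map $u\colon[0,T]\to\cH_\ep$ with $u\in L^2(0,T;\cV_\ep)$ and $u(0)=u_0^\ep$ that has the following two properties. First, for each $\phi\in\cV_\ep$,
\begin{equation}\label{Weak}
\frac{d}{dt}(u,\phi)_\ep+a_\ep(u,\phi)+b_\ep(u,u,\phi)=(f^\ep,\phi)_\ep
\end{equation}
in the sense of distributions. Second, for $t_0=0$ and almost every $t_0$ (the \emph{admissible} times), and for all $t\geq t_0$,
\begin{equation}\label{Ener}
\frac12\|u(t)\|_{0,\ep}^2+\int_{t_0}^ta_\ep(u,u)\leq\frac12\|u(t_0)\|_{0,\ep}^2+\int_{t_0}^t(f^\ep,u)_\ep.
\end{equation}
\end{definition}

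Such solutions exist for all data by the Galerkin method \cite{Te}, and strong solutions are among them.

On $\Gamma$ we use the inner product $(v,\eta)_g:=\int_\Gamma g\,v\cdot\eta\,dy$, its norm $\|\cdot\|_0$, and $\|v\|_1^2:=\|v\|_0^2+\|\nG v\|_0^2$. Let $\cH_g$ consist of the tangential $L^2$ fields with $\dG(gv)=0$, and let $\cV_g=\cH_g\cap H^1(\Gamma)^3$. We denote by $\Pi$ the $(\cdot,\cdot)_g$-orthogonal projection of tangential fields onto $\cH_g$. The dual $\cV_g'$ has norm $\|\cdot\|_{-1}$, and its pairing $\langle\cdot,\cdot\rangle$ extends $(\cdot,\cdot)_g$. Set
\[
a(v,\eta):=2\nu(D_g(v),D_g(\eta))_g+\lambda(v,\eta)_{L^2(\Gamma)},\qquad b(v_1,v_2,v_3):=-(v_1\otimes v_2,\nG v_3)_g.
\]
For $v_0\in\cH_g$ and $f\in L^2(0,T;\cV_g')$, problem \eqref{Lim} has a unique weak solution
\[
v\in L^2(0,T;\cV_g)\cap H^1(0,T;\cV_g')\subset C([0,T];\cH_g).
\]
It is defined by $v(0)=v_0$ and
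\begin{equation}\label{WeakLim}
\langle\partial_tv,\eta\rangle+a(v,\eta)+b(v,v,\eta)=\langle f,\eta\rangle\qquad\text{for all }\eta\in\cV_g;
\end{equation}
see \cite[Section 7 and Appendix D]{M3}. We write $v^\ep$ for the solution with
\[
v_0=\Pi M_\tau u_0^\ep,\qquad f=M_\tau f^\ep,\qquad\lambda=\lambda_\ep,
\]
and measure the error of a Leray--Hopf solution $u^\ep$ by
\[
\cE_0:=\|u^\ep-\bar v^\ep\|_{0,\ep},\qquad\cE_1:=\bigl\|\nabla u^\ep-\overline{F(v^\ep)}\bigr\|_{0,\ep}+\|Mu^\ep-v^\ep\|_1.
\]
Note that $\|Mu^\ep-v^\ep\|_0\leq c\,\cE_0$.

\begin{theorem}\label{T:Main}
Let $R,T>0$, and let $\gamma_\ep^0,\gamma_\ep^1\geq0$ be arbitrary. Suppose that
\begin{equation}\label{Data}
\|u_0^\ep\|_{0,\ep}+\|M_\tau f^\ep\|_{L^2(0,T;\cV_g')}+\ep\|f^\ep\|_{T,\ep}\leq R,
\end{equation}
and put $\delta_\ep:=\ep(1+\|f^\ep\|_{T,\ep})$. Then every Leray--Hopf solution satisfies
\begin{gather}
\int_0^T\cE_0^2\,dt+\sup_{0\leq t\leq T}t\,\cE_0(t)^2+\int_0^Tt\,\cE_1^2\,dt\leq C\delta_\ep^2,\label{Main1}\\
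\sup_{0\leq t\leq T}\cE_0(t)^2+\int_0^T\cE_1^2\,dt\leq C\bigl(\cE_0(0)^2+\delta_\ep^2+\lambda_\ep\ep^2\bigr).\label{Main2}
\end{gather}
\end{theorem}

In particular, \eqref{Intro} holds whenever $\|u_0^\ep\|_{0,\ep}+\|f^\ep\|_{T,\ep}$ is bounded.

\begin{corollary}\label{C:Conv}
Suppose that $\|u_0^\ep\|_{0,\ep}$ is bounded, $\ep\|f^\ep\|_{T,\ep}\to0$ and $\lambda_\ep\to\lambda<\infty$. Suppose also that $M_\tau u_0^\ep\to v_0$ weakly in $L^2(\Gamma)^3$ and $M_\tau f^\ep\to f$ weakly in $L^2(0,T;\cV_g')$. Then $v_0\in\cH_g$. If $v$ is the weak solution of \eqref{Lim} and $u^\ep$ are any Leray--Hopf solutions, then
\[
\|u^\ep-\bar v\|_{T,\ep}\to0,\qquad Mu^\ep\to v\ \text{ weakly in }L^2(0,T;H^1(\Gamma)^3).
\]
If $M_\tau f^\ep\to f$ strongly, then $Mu^\ep\to v$ strongly in $L^\infty(t_1,T;L^2)\cap L^2(t_1,T;H^1)$ for every $t_1>0$. If moreover $\|u_0^\ep-\bar v_0\|_{0,\ep}\to0$, we may take $t_1=0$.
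\end{corollary}

\begin{theorem}\label{T:Second}
Suppose that $g_0=-g_1$, $\gamma_\ep^0=\gamma_\ep^1$, and
\begin{gather*}
\|u_0^\ep\|_{0,\ep}+\|f^\ep\|_{T,\ep}+\lambda_\ep\leq R,\\
\bigl\|u_0^\ep-\overline{M_\tau u_0^\ep}\bigr\|_{0,\ep}+\bigl\|f^\ep-\overline{Mf^\ep}\bigr\|_{T,\ep}\leq R\ep.
\end{gather*}
Then every Leray--Hopf solution satisfies
\[
\sup_{0\leq t\leq T}\|M_\tau u^\ep-v^\ep\|_0^2+\int_0^T\|M_\tau u^\ep-v^\ep\|_1^2\,dt\leq C\ep^4.
\]
\end{theorem}

For large times we need the spaces
\[
\cK_g:=\{\kappa\in\cV_g\mid D_g(\kappa)=0\},\qquad\cR(\Om):=\{k\in\cV_\ep\mid D(k)=0\}.
\]
The first consists of the Killing fields of $\Gamma$ that preserve $g$. The second consists of the infinitesimal rigid motions tangent to $\partial\Om$.

\begin{theorem}\label{T:Time}
We have $\dim\cR(\Om)\leq\dim\cK_g$. Let $f^\ep=0$, and consider Leray--Hopf solutions on $[0,\infty)$.
\begin{itemize}
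\item[(i)] If $\dim\cR(\Om)=\dim\cK_g$ and $\|u_0^\ep\|_{0,\ep}\leq R$, then for all friction coefficients
\[
\sup_{t\geq1}\cE_0(t)\leq C(R)\,\ep.
\]
The condition on the dimensions can be dropped if $\lambda_\ep\geq\lambda_*>0$; the constant then depends also on $\lambda_*$.
\item[(ii)] If $\dim\cR(\Om)<\dim\cK_g$ and $\gamma_\ep^0=\gamma_\ep^1=0$, there is $u_0^\ep\in\cV_\ep$ with $\|u_0^\ep\|_{0,\ep}\leq2$ such that every Leray--Hopf solution has $\liminf_{t\to\infty}\cE_0(t)\geq1/2$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{P:Opt}
The rates above are optimal in the following sense, for small $\ep$.
\begin{itemize}
\item[(a)] For every $\Gamma,g_0,g_1$ there are bounded data with $f^\ep=0$ and $\cE_0(0)\leq C\ep$ for which $\int_0^T\cE_0^2\,dt\geq C^{-1}\ep^2$.
\item[(b)] The term $\sup t\,\cE_0^2$ in \eqref{Main1} cannot be replaced by $\sup t^\beta\cE_0^2$ with $\beta<1$.
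\item[(c)] For $\Gamma=S^2$ there are smooth solutions with data as in Theorem \ref{T:Second} such that, for each $t>0$, $\|M_\tau u^\ep-v^\ep\|_0$ is exactly of order $\ep$ if $(g_0,g_1)=(0,1)$, and exactly of order $\ep^2$ if $(g_0,g_1)=(-\frac12,\frac12)$.
\item[(d)] For each $\alpha\in(0,1]$ there is a family satisfying \eqref{Old} and the other hypotheses of \cite{M3}, with $v^\ep=0$ and $\sup_{[0,T]}\|M_\tau u^\ep\|_0\geq C^{-1}\ep^{\alpha/2}$.
\end{itemize}
\end{proposition}

\begin{remark}\label{R:Comp}
Under the hypotheses of \cite{M3}, with $f^\ep$ replaced by its solenoidal part, \eqref{Data} holds. Moreover $\cE_0(0)+\delta_\ep\leq C\ep^{\alpha/2}$ by \eqref{Old}, \eqref{Poin} and \eqref{S1}. Hence Corollary \ref{C:Conv} contains the convergence statements of \cite[Theorems 2.6 and 2.7]{M3} on bounded time intervals. Also, \eqref{Main2} and \eqref{Stab} give \cite[Theorems 7.27, 7.29 and 7.30]{M3} with $\ep^{\alpha/2}$ in place of $\ep^{\alpha/4}$. By Proposition \ref{P:Opt}(d), $\alpha/2$ is the best exponent.

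Each alternative in \cite[Assumption 2.2]{M3} implies one of the hypotheses of Theorem \ref{T:Time}(i). An example excluded in \cite{M3} is $\Gamma=S^2$, $g_0=y_3^2$, $g_1=g_0+1$ with perfect slip. Here $\dim\cK_g=3$, whereas $\Om$ is invariant only under the rotations about one axis. Thus the thin-film limit is valid on every bounded time interval but not uniformly in time.
\end{remark}

\begin{remark}
We make no claim about regularity or uniqueness of $u^\ep$. Our constants grow exponentially in a power of $R$, and Theorem \ref{T:Time} covers only unforced flows.
\end{remark}

\section{Preliminaries}\label{S:Pre}

\subsection{Coordinates in the thin domain}
We write the points of $\Om$ as
\[
x=y+rn(y),\qquad r=\ep(g_0(y)+sg(y)),\qquad(y,s)\in\Gamma\times(0,1).
\]
From now on functions on $\Om$ are regarded as functions of $(y,s)$, $\nG$ acts at fixed $s$, and overlines are omitted. Then $M\varphi=\int_0^1\varphi\,ds$ commutes with $\nG$. Put $J:=\det(I_3-rW)$ and $\xi:=\nG g_0+s\nG g$. The chain rule gives
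\begin{equation}\label{Chain}
\begin{gathered}
\ep^{-1}dx=gJ\,ds\,dy,\\
\nabla\varphi=(I_3-rW)^{-1}\Bigl(\nG\varphi-\frac{\partial_s\varphi}{g}\xi\Bigr)+\frac{\partial_s\varphi}{\ep g}n.
\end{gathered}
\end{equation}
The normal of $\Gamma_\ep^i=\{s=i\}$ is parallel to $n-\ep(I_3-rW)^{-1}\xi$, and its area element is $J_i\,dy$ with
\[
J_i=J\bigl(1+\ep^2|(I_3-rW)^{-1}\xi|^2\bigr)^{1/2}\big|_{s=i}.
\]
We have $|J-1|+|J_i-1|\leq c\ep$ and
\begin{equation}\label{Grad}
|\nG\varphi-P\nabla\varphi|+|\partial_s\varphi|\leq c\ep|\nabla\varphi|.
\end{equation}
Consequently, for a matrix field $A$ and $k=0,1$,
\begin{equation}\label{Mbd}
\|M(A\phi)\|_k\leq c\|A\|_{C^1(\Gamma\times[0,1])}\|\phi\|_{k,\ep}.
\end{equation}

\subsection{Fundamental inequalities}
Write $|\phi|_M:=(M|\phi|^2)^{1/2}$.

\begin{lemma}
For $\phi\in\cV_\ep$ and $v\in\cV_g$ we have
\begin{gather}
\bigl\||\phi|_M\bigr\|_{L^4(\Gamma)}^2\leq c\|\phi\|_{0,\ep}\|\phi\|_{1,\ep},\qquad\|v\|_{L^4(\Gamma)}^2\leq c\|v\|_0\|v\|_1,\label{Lad}\\
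\bigl\|\sup\nolimits_s|\phi-M_\tau\phi|\bigr\|_0\leq c\ep\|\phi\|_{1,\ep},\label{Poin}\\
\|\phi\|_{1,\ep}\leq c(\|D(\phi)\|_{0,\ep}+\|\phi\|_{0,\ep}),\qquad\|v\|_1\leq c(\|D_g(v)\|_0+\|v\|_0).\label{Korn}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{Grad}, $|\nG M|\phi|^2|\leq cM(|\phi||\nabla\phi|)$. The embedding $W^{1,1}(\Gamma)\subset L^2(\Gamma)$, applied to $M|\phi|^2$ and $|v|^2$, gives \eqref{Lad}.

Next, $\sup_s|\phi-M\phi|\leq c\ep M|\nabla\phi|$ by \eqref{Grad}, and $|\phi\cdot n|\leq c\ep|\phi|$ at $s=0$ by the boundary condition. Hence $|M\phi\cdot n|\leq c\ep(|M\phi|+M|\nabla\phi|)$, and \eqref{Poin} follows.

The Korn inequalities are known and need no hypothesis on Killing fields. The second is \cite[Lemma 4.2]{M3}. For the first, a $C^1$ field $\phi$ tangent to $\partial\Om$ satisfies, in the unnormalized $L^2(\Om)$ norm,
\[
2\|D(\phi)\|^2=\|\nabla\phi\|^2+\|\mathrm{div}\,\phi\|^2+\int_{\partial\Om}(\phi\cdot\nabla)\phi\cdot n_\ep.
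\]
By \cite[Lemma 4.3]{M1}, the boundary integral is at most $c(\|\phi\|^2+\|\phi\|\|\nabla\phi\|)$ in absolute value, uniformly in $\ep$. Young's inequality and density finish the proof.
\end{proof}

\subsection{The limit problem}
For a tangential field $X$ we have $\Pi X=X-\nG q$, where $\dG(g\nG q)=\dG(gX)$. By elliptic regularity, $\Pi$ is bounded in $H^1$.

The forms $b$ and $b_\ep$ are antisymmetric in their last two arguments when the first belongs to $\cV_g$ or $\cV_\ep$, respectively. Let $v_1,v_2$ solve \eqref{WeakLim} with data $(f_1,\lambda_1)$ and $(f_2,\lambda_2)$. Testing the equation for $v_1-v_2$ with itself and using \eqref{Lad}, \eqref{Korn} and Gronwall's inequality, we get
\begin{multline}\label{Stab}
\sup_{[t_0,T]}\|v_1-v_2\|_0^2+\int_{t_0}^T\|v_1-v_2\|_1^2\\
\leq C_1\Bigl(\|(v_1-v_2)(t_0)\|_0^2+\int_0^T\|f_1-f_2\|_{-1}^2+|\lambda_1-\lambda_2|^2\Bigr),
\end{multline}
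where $C_1$ depends on $T$ and $\|v_1\|_{L^2(0,T;\cV_g)}$.

\begin{lemma}\label{L:Res}
For $z\in\cH_g$ let $\psi\in\cV_g$ solve $a(\psi,\eta)+(\psi,\eta)_g=(z,\eta)_g$ for all $\eta\in\cV_g$, and put $\|z\|_*^2:=(z,\psi)_g$. Then, uniformly in $\lambda\geq0$,
\begin{gather*}
\|\psi\|_1\leq c\|z\|_*,\qquad\|z\|_*\leq\|z\|_0,\qquad\|\psi\|_{H^2}+\lambda\|\psi\|_0\leq c\|z\|_0,\\
\|\psi\|_{W^{1,4}}\leq c\|z\|_*^{1/2}\|z\|_0^{1/2}.
\end{gather*}
\end{lemma}

\begin{proof}
Taking $\eta=\psi$ gives the first two bounds and $\lambda\|\psi\|_0\leq c\|z\|_0$. The equation then yields $|(D_\Gamma(\psi),D_\Gamma(\eta))_g|\leq c\|z\|_0\|\eta\|_0$ for $\eta\in\cV_g$. Pointwise,
\[
2D_\Gamma(\psi):D_\Gamma(\eta)=\cG\psi\,\cG\eta+2(\nG\psi)^T:\nG\eta,
\]
where $\cG$ is the scalar curl. With the Gaussian curvature $K$, tangential $H^1$ fields satisfy
\[
\int_\Gamma(\nG X)^T:\nG Y\,dy=\int_\Gamma(\dG X\,\dG Y-KX\cdot Y)\,dy
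\]
by \cite[Lemmas C.1 and C.5]{M3} and density. Take $X=\psi$ and $Y=g\eta$, so that $\dG Y=0$. This gives $|((\nG\psi)^T,\nG\eta)_g|\leq c\|\psi\|_1\|\eta\|_0$, and therefore
\[
|(\cG\psi,\cG\eta)_g|\leq c\|z\|_0\|\eta\|_0.
\]
Since $\Pi$ preserves the curl and does not increase $\|\cdot\|_0$, this holds for every tangential $\eta\in H^1$. Thus $\|g\,\cG\psi\|_{H^1}\leq c\|z\|_0$. The same bound holds for $\dG\psi=-g^{-1}\psi\cdot\nG g$. Elliptic regularity for the div--curl system gives the $H^2$ bound, and Ladyzhenskaya's inequality gives the last one.
\end{proof}

\section{Extension and average operators}\label{S:Ext}

\subsection{Solenoidal extension}
Let $j:=MJ$, and let $\zeta:=j^{-1}\int_0^sJ\,ds'$ be the fraction of the volume of a normal fiber that lies below level $s$. For a tangential field $v$ define
\begin{equation}\label{DefE}
Ev:=\frac1j\bigl\{(I_3-rW)v+\ep(v\cdot\xi)n\bigr\}-\frac{\ep g}{J}(v\cdot\nG\zeta)n.
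\end{equation}

\begin{lemma}\label{L:E}
The operator $E$ maps $\cH_g$ into $\cH_\ep$ and $\cV_g$ into $\cV_\ep$. It has the form $Ev=(I_3+\ep L)v$, where the matrix field $L$ is bounded in $C^1(\Gamma\times[0,1])$ uniformly in $\ep$. Pointwise,
\begin{gather}
|\partial_sEv-\ep gV(v)|\leq c\ep^2|v|,\label{Es}\\
|\nabla Ev-F(v)|+|D(Ev)-D_g(v)|\leq c\ep(|v|+|\nG v|).\label{Eg}
\end{gather}
\end{lemma}

\begin{proof}
The functions $J-1$, $j-1$ and $\zeta-s$ are $O(\ep)$ in $C^2$. This gives the statement on $L$ and \eqref{Es}. Inserting both into \eqref{Chain} gives the bound for $\nabla Ev$. Since $\nG v=P(\nG v)P+(Wv)\otimes n$, we have
\[
F(v)=P(\nG v)P+\{(Wv)\otimes n-n\otimes(Wv)\}+\frac{v\cdot\nG g}{g}Q.
\]
The symmetric part of this matrix is $D_g(v)$, which proves \eqref{Eg}.

For $\varphi\in H^1(\Om)$, \eqref{Chain} and $\partial_s\zeta=J/j$ yield
\[
J\,Ev\cdot\nabla\varphi=(\partial_s\zeta)\,v\cdot\nG\varphi-(v\cdot\nG\zeta)\,\partial_s\varphi.
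\]
We integrate by parts in $s$, noting that $\nG\zeta=0$ at $s=0,1$. For $v\in\cH_g$ we obtain
\[
(Ev,\nabla\varphi)_\ep=\bigl(v,\nG M(\varphi\,\partial_s\zeta)\bigr)_g=0.
\]
Hence $Ev\in\cH_\ep$.
\end{proof}

\subsection{The adjoint average}
Define $S\colon\cH_\ep\to\cH_g$ by $(S\phi,v)_g=(\phi,Ev)_\ep$ for $v\in\cH_g$.

\begin{lemma}\label{L:S}
For $k=0,1$, $\phi\in\cH_\ep\cap H^k$ and $v\in\cH_g\cap H^k$,
\begin{equation}\label{S1}
\|S\phi-M_\tau\phi\|_k+\|S\phi-\Pi M_\tau\phi\|_k\leq c\ep\|\phi\|_{k,\ep},\qquad\|SEv-v\|_k\leq c\ep\|v\|_k.
\end{equation}
In particular $\|S\phi\|_k\leq c\|\phi\|_{k,\ep}$. For $\phi\in\cV_\ep$ and $A:=MD(\phi)$,
\begin{equation}\label{S2}
\bigl\|\sup\nolimits_s|\phi-S\phi|\bigr\|_0+\|D_g(S\phi)-PAP-QAQ\|_0\leq c\ep\|\phi\|_{1,\ep}.
\end{equation}
\end{lemma}

\begin{proof}
We have $S\phi=\Pi PM(J(I_3+\ep L)^T\phi)$. So the bound for $S\phi-\Pi M_\tau\phi$ follows from \eqref{Mbd}. The field $N\phi:=PM(J(I_3-rW)^{-1}\phi)$ belongs to $\cH_g$, because
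\[
(N\phi,\nG q)_g=(\phi,\nabla q)_\ep=0\qquad\text{for }q\in H^1(\Gamma).
\]
Hence $M_\tau\phi-\Pi M_\tau\phi=(I-\Pi)(M_\tau\phi-N\phi)$, which is also controlled by \eqref{Mbd}. Taking $\phi=Ev$ and using Lemma \ref{L:E} completes the proof of \eqref{S1}.

The first term in \eqref{S2} is bounded by \eqref{Poin} and \eqref{S1}. For the second, use
\[
P(\nG M\phi)P=P(\nG M_\tau\phi)P-(M\phi\cdot n)W.
\]
Together with \eqref{Grad}, \eqref{Poin} and \eqref{S1}, this gives $\|PAP-D_\Gamma(S\phi)\|_0\leq c\ep\|\phi\|_{1,\ep}$. Both $PAP+QAQ$ and $D_g(S\phi)$ are trace free, since $\mathrm{div}\,\phi=0$ and $\dG(gS\phi)=0$. Their normal entries therefore satisfy the same bound.
\end{proof}

\subsection{Approximation of the bilinear and trilinear forms}
From now on $\lambda=\lambda_\ep$ in the definition of $a$.

\begin{lemma}\label{L:Forms}
For $h\in L^2(\Om)^3$, $\phi\in\cV_\ep$ and $v\in\cV_g$,
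\begin{align}
|(h,Ev)_\ep-(M_\tau h,v)_g|&\leq c\ep\|h\|_{0,\ep}\|v\|_0,\label{F0}\\
|(h,\phi)_\ep-(M_\tau h,S\phi)_g|&\leq c\ep\|h\|_{0,\ep}\|\phi\|_{1,\ep},\label{F1}\\
|a_\ep(\phi,Ev)-a(S\phi,v)|&\leq c\ep\|\phi\|_{1,\ep}(\|v\|_1+\lambda\|v\|_0),\label{F2}\\
|b_\ep(Ev,Ev,\phi)-b(v,v,S\phi)|&\leq c\ep\|v\|_0\|v\|_1\|\phi\|_{1,\ep},\label{F3}\\
|b_\ep(\phi,\phi,Ev)|&\leq c\|\phi\|_{0,\ep}\|\phi\|_{1,\ep}(\|D_g(v)\|_0+\ep\|v\|_1),\label{F4}\\
|b_\ep(\phi,\phi,Ev)-b(S\phi,S\phi,v)|&\leq c\ep\|\phi\|_{0,\ep}^{1/2}\|\phi\|_{1,\ep}^{3/2}\|v\|_{W^{1,4}}.\label{F5}
\end{align}
\end{lemma}

\begin{proof}
The bounds \eqref{F0} and \eqref{F1} follow from $|J-1|\leq c\ep$, Lemma \ref{L:E} and \eqref{S2}.

Let $A=MD(\phi)$. By \eqref{Eg}, $(D(\phi),D(Ev))_\ep$ equals $(A,D_g(v))_g$ up to an error $c\ep\|\phi\|_{1,\ep}\|v\|_1$. Since $D_g(v)$ is block diagonal, \eqref{S2} allows us to replace $A$ by $D_g(S\phi)$ with the same error. By \eqref{S2} again,
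\[
|(\phi,Ev)_{L^2(\Gamma_\ep^i)}-(S\phi,v)_{L^2(\Gamma)}|\leq c\ep\|\phi\|_{1,\ep}\|v\|_0.
\]
This proves \eqref{F2}.

In each of the trilinear forms the first two arguments coincide, so only the symmetric part of the gradient contributes. Thus $b_\ep(Ev,Ev,\phi)=-(v\otimes v,PAP)_g$ up to an error $c\ep\|v\|_{L^4}^2\|\phi\|_{1,\ep}$, and \eqref{F3} follows from \eqref{S2} and \eqref{Lad}. Likewise, \eqref{Eg} and \eqref{Lad} give
\[
|b_\ep(\phi,\phi,Ev)+(M(\phi\otimes\phi),D_g(v))_g|\leq c\ep\|\phi\|_{0,\ep}\|\phi\|_{1,\ep}\|v\|_1,
\]
which implies \eqref{F4}. Finally,
\[
|M(\phi\otimes\phi)-S\phi\otimes S\phi|\leq|\phi-S\phi|_M\,(|\phi|_M+|S\phi|).
\]
H\"older's inequality with exponents $2,4,4$, together with \eqref{S2} and \eqref{Lad}, gives \eqref{F5}.
\end{proof}

\section{Singular limit problem}\label{S:SL}
We write $u=u^\ep$, $v=v^\ep$, $f=M_\tau f^\ep$ and
\[
m:=Su,\qquad z:=m-v,\qquad U:=Ev,\qquad w:=u-U,\qquad e:=\|w\|_{0,\ep}^2.
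\]
By Lemma \ref{L:E} and \eqref{Mbd},
\begin{equation}\label{Ew}
|\cE_0-\|w\|_{0,\ep}|\leq c\ep\|v\|_0,\qquad\cE_1\leq c(\|w\|_{1,\ep}+\ep\|v\|_1).
\end{equation}

\subsection{Energy bounds and the averaged equation}
Assume \eqref{Data}. By \eqref{F1} and \eqref{S1},
\[
|(f^\ep,u)_\ep|\leq c(\|f\|_{-1}+\ep\|f^\ep\|_{0,\ep})\|u\|_{1,\ep}.
\]
So \eqref{Ener}, the energy equality for $v$, \eqref{Korn} and Gronwall's inequality give
\begin{equation}\label{Apr}
\sup_{[0,T]}(\|u\|_{0,\ep}^2+\|v\|_0^2)+\int_0^T(\|u\|_{1,\ep}^2+\|v\|_1^2+\lambda\|v\|_0^2)\leq C.
\end{equation}
The energy equality for $v$, multiplied by $\lambda$, also gives
\[
\lambda\frac{d}{dt}\|v\|_0^2+c^{-1}\lambda^2\|v\|_0^2\leq c\|f\|_0^2.
\]
Integrating this with the weights $1$ and $t$, and using \eqref{Apr}, we get
\begin{equation}\label{Fric}
\ep^2\lambda^2\int_0^T\|v\|_0^2\,dt\leq C(\lambda\ep^2+\delta_\ep^2),\qquad\ep^2\lambda^2\int_0^Tt\|v\|_0^2\,dt\leq C\delta_\ep^2.
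\end{equation}

Taking $\phi=E\eta$ in \eqref{Weak}, we find
\begin{equation}\label{Meq}
\langle\partial_tm,\eta\rangle=(f^\ep,E\eta)_\ep-a_\ep(u,E\eta)-b_\ep(u,u,E\eta),\qquad\eta\in\cV_g.
\end{equation}
By \eqref{F2} and \eqref{F4}, the right-hand side defines an element of $L^2(0,T;\cV_g')$. Hence $m\in L^2(0,T;\cV_g)\cap H^1(0,T;\cV_g')$. Its continuous representative equals $Su(t)$ for every $t$, by the weak continuity of $u$.

\subsection{Estimate in a negative norm}
\begin{lemma}\label{L:Neg}
Under \eqref{Data} we have $\int_0^Te\,dt\leq C\delta_\ep^2$.
\end{lemma}

\begin{proof}
Subtracting \eqref{WeakLim} from \eqref{Meq} gives
\[
\langle\partial_tz,\eta\rangle+a(z,\eta)+b(z,m,\eta)+b(v,z,\eta)=\langle\rho,\eta\rangle,
\]
where, by \eqref{F0}, \eqref{F2} and \eqref{F5},
\[
|\langle\rho,\eta\rangle|\leq c\ep\Bigl\{(\|f^\ep\|_{0,\ep}+\|u\|_{1,\ep})(\|\eta\|_1+\lambda\|\eta\|_0)+\|u\|_{0,\ep}^{1/2}\|u\|_{1,\ep}^{3/2}\|\eta\|_{W^{1,4}}\Bigr\}.
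\]
Take for $\eta$ the field $\psi$ associated with $z(t)$ in Lemma \ref{L:Res}. The map $z\mapsto\psi$ is symmetric and bounded from $\cV_g'$ to $\cV_g$, so
\[
\langle\partial_tz,\psi\rangle=\frac12\frac{d}{dt}\|z\|_*^2,\qquad a(z,\psi)=\|z\|_0^2-\|z\|_*^2.
\]
Lemma \ref{L:Res} gives
\begin{align*}
|b(z,m,\psi)|+|b(v,z,\psi)|&\leq c(\|m\|_{L^4}+\|v\|_{L^4})\|z\|_0^{3/2}\|z\|_*^{1/2},\\
|\langle\rho,\psi\rangle|&\leq c\ep(\|f^\ep\|_{0,\ep}+\|u\|_{1,\ep})\|z\|_0\\
&\quad+c(\ep\|u\|_{1,\ep})\,\|z\|_0^{1/2}\,(\|u\|_{0,\ep}\|u\|_{1,\ep}\|z\|_*)^{1/2}.
\end{align*}
We apply Young's inequality, with exponents $2,4,4$ in the last term. By \eqref{Lad} and \eqref{Apr} we obtain
\[
\frac{d}{dt}\|z\|_*^2+\|z\|_0^2\leq C(1+\|u\|_{1,\ep}^2+\|v\|_1^2)\|z\|_*^2+c\ep^2(\|f^\ep\|_{0,\ep}^2+\|u\|_{1,\ep}^2).
\]
By \eqref{S1}, $\|z(0)\|_*\leq\|Su_0^\ep-\Pi M_\tau u_0^\ep\|_0\leq C\ep$. Gronwall's inequality thus gives $\int_0^T\|z\|_0^2\leq C\delta_\ep^2$. Finally, $w=(u-Su)+z+(v-Ev)$, so
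\[
\|w\|_{0,\ep}\leq c(\ep\|u\|_{1,\ep}+\|z\|_0+\ep\|v\|_0).\qedhere
\]
\end{proof}

\subsection{Relative energy and first order estimates}\label{SS:Rel}
Below, a differential inequality involving $e$ means that its integrated form holds from every admissible $t_0$ to every $t\geq t_0$. In that case $e$ is, on the admissible times, the sum of an absolutely continuous function and a nonincreasing one. Hence integrating factors can be used as usual, and the resulting bounds extend to all $t$ by the integrated inequality.

\begin{lemma}\label{L:Rel}
With $h:=\|f^\ep\|_{0,\ep}+\lambda\|v\|_0+(1+\|v\|_0)\|v\|_1$, we have
\begin{equation}\label{Rel}
\frac12e'+a_\ep(w,w)\leq c\|w\|_{1,\ep}\bigl\{(\|D_g(v)\|_0+\ep\|v\|_1)\sqrt{e}+\ep h\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
We expand $e=\|u\|_{0,\ep}^2-2(m,v)_g+(SEv,v)_g$. The operator $SE$ is self-adjoint in $\cH_g$ and bounded in $\cV_g$, hence also bounded in $\cV_g'$. So $m$, $v$ and $SEv$ all belong to $L^2(0,T;\cV_g)\cap H^1(0,T;\cV_g')$. By the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Te},
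\[
\frac{d}{dt}(m,v)_g=\langle\partial_tm,v\rangle+\langle\partial_tv,Su\rangle,\qquad\frac{d}{dt}(SEv,v)_g=2\langle\partial_tv,SU\rangle.
\]
Combining these with \eqref{Ener} and \eqref{Meq} gives
\[
\frac12e'\leq(f^\ep,w)_\ep-a_\ep(u,w)+b_\ep(u,u,U)-\langle\partial_tv,Sw\rangle.
\]
By antisymmetry, $b_\ep(u,u,U)=b_\ep(w,w,U)-b_\ep(U,U,w)$. Using \eqref{WeakLim} with $\eta=Sw$, we arrive at
\begin{align*}
\frac12e'+a_\ep(w,w)\leq{}&b_\ep(w,w,U)+\{(f^\ep,w)_\ep-(f,Sw)_g\}\\
&-\{a_\ep(U,w)-a(v,Sw)\}-\{b_\ep(U,U,w)-b(v,v,Sw)\}.
\end{align*}
Now apply \eqref{F1}--\eqref{F4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
By \eqref{Rel}, \eqref{Korn} and Young's inequality,
\[
e'+c^{-1}\|w\|_{1,\ep}^2\leq c(1+\|v\|_1^2)e+c\ep^2h^2.
\]
In view of \eqref{Apr}, for admissible $t_0$ and $t_0\leq t\leq T$ we get
\begin{equation}\label{Gron}
e(t)+\int_{t_0}^t\|w\|_{1,\ep}^2\leq C\Bigl(e(t_0)+\ep^2\int_{t_0}^th^2\Bigr).
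\end{equation}
The choice $t_0=0$, with \eqref{Ew}, \eqref{Apr} and \eqref{Fric}, proves \eqref{Main2}. Integrating \eqref{Gron} over $t_0\in(0,t)$ instead gives
\[
t\,e(t)+\int_0^tt'\|w(t')\|_{1,\ep}^2\,dt'\leq C\Bigl(\int_0^Te\,dt'+\ep^2\int_0^Tt'h(t')^2\,dt'\Bigr).
\]
The right-hand side is at most $C\delta_\ep^2$ by Lemma \ref{L:Neg}, \eqref{Apr} and \eqref{Fric}. With \eqref{Ew} and Lemma \ref{L:Neg}, this proves \eqref{Main1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Conv}]
The bound \eqref{Data} holds uniformly, and $\delta_\ep\to0$. By \eqref{S1}, $v^\ep(0)\to v_0$ weakly, so $v_0\in\cH_g$. The family $v^\ep$ is bounded in $L^2(0,T;\cV_g)\cap H^1(0,T;\cV_g')$. By the Aubin--Lions lemma and uniqueness for \eqref{Lim}, it converges to $v$ strongly in $L^2(0,T;\cH_g)$.

Now \eqref{Main1} gives $\|u^\ep-\bar v\|_{T,\ep}\to0$. Since $Mu^\ep$ is bounded in $L^2(0,T;H^1)$, it converges weakly in that space. For the strong convergence, average \eqref{Stab} for $v^\ep$ and $v$ over $t_0\in(0,t_1)$ and use \eqref{Main1}. For the last assertion, take $t_0=0$ in \eqref{Stab} and use \eqref{Main2}.
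\end{proof}

\subsection{Second order estimate in centered domains}
\begin{lemma}\label{L:Even}
Let $g_0=-g_1$, $\gamma_\ep^0=\gamma_\ep^1$ and $\lambda\leq R$. For $v,\eta\in\cV_g$ and $k=0,1$,
\begin{gather*}
\|SEv-v\|_k+\|M_\tau Ev-v\|_k+\|M(JEv)-v\|_k\leq c\ep^2\|v\|_k,\\
|a_\ep(Ev,E\eta)-a(v,\eta)|\leq C\ep^2\|v\|_1\|\eta\|_1,\\
|b_\ep(Ev,Ev,E\eta)-b(v,v,\eta)|\leq c\ep^2\|v\|_{L^4}^2\|\eta\|_1.
\end{gather*}
\end{lemma}

\begin{proof}
Here $r=\ep g(s-\frac12)$ and $\xi=(s-\frac12)\nG g$. Formulas \eqref{Chain} and \eqref{DefE} make sense for $|\ep|\leq\ep_0$; we keep $\lambda$ fixed as $\ep$ varies.

The substitution $(s,\ep)\mapsto(1-s,-\ep)$ preserves $r$, $\ep\xi$, $J$ and $j$, and it sends $\zeta$ to $1-\zeta$. It therefore preserves \eqref{DefE} and the gradient formula in \eqref{Chain}, and it exchanges the two boundary terms of $a_\ep$.

Hence the matrices representing $M(Ev)$, $M(JEv)$ and $M(J(I_3+\ep L)^TEv)$ are even in $\ep$. They are smooth in $\ep$ with values in $C^1(\Gamma)$, and at $\ep=0$ they act as the identity on tangential vectors. Taylor's formula and the boundedness of $\Pi$ give the first line.

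After integration in $s$, the quantities $a_\ep(Ev,E\eta)$ and $b_\ep(Ev,Ev,E\eta)$ become integrals over $\Gamma$ of multilinear expressions in $(v,\nG v)$ and $(\eta,\nG\eta)$, with no $\nG v$ in the second. Their coefficients are even in $\ep$. They are also smooth across $\ep=0$, because $\partial_sEv$ vanishes there. By \eqref{Eg}, the values at $\ep=0$ are $a(v,\eta)$ and $b(v,v,\eta)$. Taylor's formula gives the remaining bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Second}]
Let $\|\cdot\|_{\mathcal X}$ be the norm of $L^\infty(0,T;L^2(\Gamma))\cap L^2(0,T;H^1(\Gamma))$. It controls the $L^4(0,T;L^4(\Gamma))$ norm. The hypotheses and \eqref{S1} give $e(0)\leq C\ep^2$, so \eqref{Gron} yields
\begin{equation}\label{W1}
\sup_{[0,T]}\|w\|_{0,\ep}^2+\int_0^T\|w\|_{1,\ep}^2\leq C\ep^2.
\end{equation}
Since $Sw-z=v-SEv$, we deduce from \eqref{S1}, \eqref{W1} and Lemma \ref{L:Even} that
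\begin{equation}\label{W2}
\|Sw-z\|_{\mathcal X}+\|M_\tau w-z\|_{\mathcal X}+\|M_\tau u-v-z\|_{\mathcal X}\leq C\ep^2.
\end{equation}
In the same way, $z(0)=(S-\Pi M_\tau)(Ev(0)+w(0))$ satisfies $\|z(0)\|_0\leq C\ep^2$.

We insert $u=U+w$ into \eqref{Meq}. The symbol $\simeq$ will denote equality of functionals of $\eta$ up to an error of norm at most $C\ep^2$ in $L^2(0,T;\cV_g')$.

Splitting $f^\ep=Mf^\ep+(f^\ep-Mf^\ep)$ and using Lemma \ref{L:Even}, we get
\[
(f^\ep,E\eta)_\ep\simeq(f,\eta)_g,\qquad a_\ep(U,E\eta)\simeq a(v,\eta),\qquad b_\ep(U,U,E\eta)\simeq b(v,v,\eta).
\]
By \eqref{F2}, \eqref{F4}, \eqref{W1} and \eqref{W2},
\[
a_\ep(w,E\eta)\simeq a(z,\eta),\qquad b_\ep(w,w,E\eta)\simeq0.
\]
For the mixed terms, Lemma \ref{L:E} gives
\begin{align*}
b_\ep(U,w,E\eta)+b_\ep(w,U,E\eta)&=-2(U\otimes w,D(E\eta))_\ep\\
&\simeq-2(v\otimes Mw,D_g(\eta))_g.
\end{align*}
Indeed, the error is at most $c\ep\|v\|_{L^4}\||w|_M\|_{L^4}\|\eta\|_1$, which is controlled by \eqref{Lad} and \eqref{W1}. As $D_g(\eta)v$ is tangential, we may replace $Mw$ by $M_\tau w$, and then by $z$ thanks to \eqref{W2}. Subtracting \eqref{WeakLim}, we conclude that
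\[
\langle\partial_tz,\eta\rangle+a(z,\eta)+b(v,z,\eta)+b(z,v,\eta)\simeq0.
\]
Take $\eta=z$. Then $b(v,z,z)=0$ and $|b(z,v,z)|\leq c\|z\|_0\|z\|_1\|v\|_1$. Korn's and Gronwall's inequalities give $\|z\|_{\mathcal X}\leq C\ep^2$, and \eqref{W2} completes the proof.
\end{proof}

\subsection{Estimates uniform in time}
\begin{proof}[Proof of Theorem \ref{T:Time}]
By \eqref{Korn} and Rellich's theorem, $\cK_g$ is finite dimensional, and the orthogonal projection $\Pi_\cK$ onto it satisfies $\|\eta-\Pi_\cK\eta\|_1\leq c\|D_g(\eta)\|_0$ on $\cV_g$. By \eqref{S2}, for $\phi\in\cV_\ep$,
\begin{equation}\label{K1}
\|S\phi-\Pi_\cK S\phi\|_0\leq c(\|D(\phi)\|_{0,\ep}+\ep\|\phi\|_{1,\ep}).
\end{equation}
Combining this with \eqref{Korn} and \eqref{S2}, and taking $\ep_0$ small, we get
\begin{equation}\label{K2}
\|\phi\|_{1,\ep}\leq c(\|D(\phi)\|_{0,\ep}+\|\Pi_\cK S\phi\|_0).
\end{equation}
So $\Pi_\cK S\colon\cR(\Om)\to\cK_g$ is injective, which proves the inequality between the dimensions.

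\smallskip
\emph{Proof of (i).} Here constants do not depend on $T$. By \eqref{Main1} with $T=1$, there is an admissible $t_0\in(\frac12,1)$ with $e(t_0)\leq C\ep^2$. Put
\[
G:=\|D_g(v)\|_0,\qquad\Theta:=1+G^2+\|D(u)\|_{0,\ep}^2+\lambda^2\|v\|_0^2.
\]
The energy inequalities show that $\|u\|_{0,\ep}\leq C$ and $\|v(t)\|_0\leq C\exp(-\lambda t/c)$. Together with \eqref{Korn} they give
\[
\int_{1/2}^\infty(\Theta-1)\,dt\leq C,\qquad\|u\|_{1,\ep}^2+\|v\|_1^2\leq C\Theta.
\]
Thus \eqref{Rel} yields, for every $\theta\in(0,1)$,
\begin{equation}\label{A}
e'+2a_\ep(w,w)\leq\theta\|w\|_{1,\ep}^2+C\theta^{-1}(G^2e+\ep^2\Theta).
\end{equation}
We use the following form of Gronwall's inequality. If $Z\geq0$ and $0\leq\beta\leq C$, then
\begin{equation}\label{G}
Z'+\beta Z\leq C(G^2Z+\beta\ep^2\Theta)\quad\Longrightarrow\quad\sup_{t\geq t_0}Z(t)\leq C(Z(t_0)+\ep^2).
\end{equation}
It holds because $\int_{t_0}^\infty G^2\leq C$ and $\int_{t_0}^t\beta\exp(-\beta(t-t'))\Theta(t')\,dt'\leq C$.

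Suppose first that $\lambda\geq\lambda_*>0$. By \eqref{Grad},
\[
\|w\|_{0,\ep}\leq c(\|w\|_{L^2(\Gamma_\ep^i)}+\ep\|w\|_{1,\ep}),\qquad i=0,1.
\]
With \eqref{Korn} this gives $\|w\|_{1,\ep}^2\leq C(\lambda_*)a_\ep(w,w)$. Then \eqref{A} with small $\theta$ and \eqref{G} give $e\leq C\ep^2$ for $t\geq t_0$.

It remains to treat $\lambda\leq1$ when the dimensions are equal. For $\kappa\in\cK_g$, let $k_\kappa\in\cR(\Om)$ be the unique field with $\Pi_\cK Sk_\kappa=\kappa$. By \eqref{K2}, \eqref{K1} and \eqref{S2},
\begin{equation}\label{K3}
\bigl\|\sup\nolimits_s|k_\kappa-\kappa|\bigr\|_0\leq c\ep\|\kappa\|_0.
\end{equation}
Define the difference of angular momenta $\mu(t)\in\cK_g$ by
\[
(\mu,\kappa)_g=(u,k_\kappa)_\ep-(v,\kappa)_g,\qquad\kappa\in\cK_g.
\]
By \eqref{K3} and \eqref{S1}, $\|\mu-\Pi_\cK z\|_0+\|z-Sw\|_0\leq C\ep$. So \eqref{K2} and \eqref{K1} give
\begin{gather}
\|w\|_{1,\ep}^2\leq C(\|D(w)\|_{0,\ep}^2+\|\mu\|_0^2+\ep^2),\label{B}\\
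\|z-\mu\|_0^2\leq C(\|D(w)\|_{0,\ep}^2+\ep^2\Theta).\notag
\end{gather}
The viscous and trilinear terms vanish when \eqref{Weak} is tested with $k_\kappa$ and \eqref{WeakLim} with $\kappa$. Only the friction remains, and \eqref{S2} and \eqref{K3} give
\[
|(\mu',\kappa)_g+\lambda(z,\kappa)_{L^2(\Gamma)}|\leq c\lambda\ep\|u\|_{1,\ep}\|\kappa\|_0.
\]
Taking $\kappa=\mu$, we obtain
\begin{equation}\label{Cq}
\frac{d}{dt}\|\mu\|_0^2+c^{-1}\lambda\|\mu\|_0^2\leq C\lambda(\|D(w)\|_{0,\ep}^2+\ep^2\Theta).
\end{equation}
Let $Z:=\|\mu\|_0^2+\Lambda\lambda e$, and add $\Lambda\lambda$ times \eqref{A} to \eqref{Cq}. First fix $\Lambda\geq1$ so large that the term $\|D(w)\|_{0,\ep}^2$ in \eqref{Cq} is absorbed by $a_\ep(w,w)$. Then fix $\theta$ so small that $\theta\|w\|_{1,\ep}^2$ is absorbed by means of \eqref{B}. This gives
\[
Z'+C^{-1}\lambda(\|\mu\|_0^2+\|D(w)\|_{0,\ep}^2)\leq C\lambda(G^2e+\ep^2\Theta).
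\]
Now $\lambda e\leq Z$, and $Z\leq C(\|\mu\|_0^2+\|D(w)\|_{0,\ep}^2+\ep^2)$ by \eqref{B}. Hence \eqref{G} applies with $\beta=\lambda/C$. Since $Z(t_0)\leq C\ep^2$, we get $\|\mu\|_0^2\leq C\ep^2$ for all $t\geq t_0$.

Inserting this bound into \eqref{B} and using \eqref{A} once more gives
\[
e'+C^{-1}e\leq C(G^2e+\ep^2\Theta).
\]
By \eqref{G}, $e\leq C\ep^2$ for $t\geq t_0$. In view of \eqref{Ew}, this proves (i).

\smallskip
\emph{Proof of (ii).} By counting dimensions, there is $\kappa\in\cK_g$ with $\|\kappa\|_0=1$ such that $u_0^\ep:=E\kappa$ is orthogonal to $\cR(\Om)$. Without friction, \eqref{Weak} preserves this orthogonality. On the orthogonal complement of $\cR(\Om)$ in $\cV_\ep$, \eqref{Korn} and Rellich's theorem give $\|\phi\|_{0,\ep}\leq c_\ep\|D(\phi)\|_{0,\ep}$ for some $c_\ep$. Thus $\int_0^\infty\|u\|_{0,\ep}^2<\infty$, and \eqref{Ener} implies $\|u(t)\|_{0,\ep}\to0$.

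On the other hand, $(v(t),\kappa)_g$ is conserved and equals $(M_\tau E\kappa,\kappa)_g=1+O(\ep)$. Therefore $\liminf_{t\to\infty}\cE_0(t)\geq1-c\ep\geq1/2$.
\end{proof}

\section{Optimality of the estimates}\label{S:Opt}
\begin{proof}[Proof of Proposition \ref{P:Opt}]
We take $\gamma_\ep^0=\gamma_\ep^1=0$ except in (d).

\smallskip
(a) A closed surface has an open subset on which $W$ is invertible on the tangent plane. Choose a nonzero $C^2$ function $\chi$ supported there, and put $v_*:=g^{-1}n\times\nG\chi\in\cV_g$. Then $Wv_*\neq0$. Let $u_0^\ep=Ev_*$ and $f^\ep=0$.

By \eqref{Stab}, $v^\ep$ converges in $C([0,T];\cH_g)$ to the solution with initial value $v_*$. So $\int_0^T\|V(v^\ep)\|_0^2$ is bounded from below. By \eqref{Es}, \eqref{Grad} and \eqref{Gron},
\[
\bigl\|u^\ep-Mu^\ep-\ep g(s-\tfrac12)V(v^\ep)\bigr\|_{T,\ep}\leq C\ep^2+c\ep\|\nabla w\|_{T,\ep}\leq C\ep^2.
\]
Since $\|u^\ep-Mu^\ep\|_{0,\ep}\leq c\,\cE_0$, the claim follows.

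\smallskip
(b) Let $\Gamma=S^2$, $(g_0,g_1)=(0,1)$ and $\phi_*:=(s-\frac12)\,e_3\times y\in\cV_\ep$. Take $u_0^\ep=\phi_*$ and $f^\ep=0$, so that $v^\ep=0$. Test \eqref{Weak} with $\phi_*$, and use \eqref{Ener} and $|\nabla\phi_*|\leq c/\ep$. We get
\[
\bigl|(u^\ep(t),\phi_*)_\ep-\|\phi_*\|_{0,\ep}^2\bigr|\leq c\ep^{-1}(\sqrt{t}+t).
\]
Hence $\cE_0(t)\geq c^{-1}$ at a time $t$ that is a small fixed multiple of $\ep^2$. There $t^\beta\cE_0(t)^2$ is at least of order $\ep^{2\beta}$.

\smallskip
(c) Let $\Gamma=S^2$, let $g_0$ be constant, and let $g_1=g_0+1$. Put $Y(y):=y_3\,e_3\times y$. This field is solenoidal, and
\[
-2P\dG[D_\Gamma(Y)]=4Y,\qquad\overline{\nabla}_YY=\nG(y_3^4/4).
\]
The field $u^\ep(x):=|x|\,Y(y)$, with $y=x/|x|$, is solenoidal and satisfies the perfect slip conditions. It is a stationary solution with zero pressure for the force
\[
f^\ep:=-\nu\Delta u^\ep+(u^\ep\cdot\nabla)u^\ep=\frac{4\nu}{|x|}Y-|x|\,y_3^2\,(y_1,y_2,0)^T.
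\]
These data satisfy the bounds in Theorem \ref{T:Second}. With $A_\pm:=M(|x|^{\pm1})$ we have
\[
M_\tau u^\ep=A_+Y,\qquad M_\tau f^\ep=4\nu A_-Y+A_+\nG(y_3^4/4).
\]
Consequently $v^\ep=\{A_-+(A_+-A_-)\exp(-4\nu t)\}Y$, and
\[
M_\tau u^\ep-v^\ep=(A_+-A_-)(1-\exp(-4\nu t))\,Y.
\]
Finally, $A_+-A_-=\ep+O(\ep^2)$ if $g_0=0$, and $A_+-A_-=-\ep^2/12+O(\ep^4)$ if $g_0=-\frac12$.

\smallskip
(d) In the domain of (b), take
\[
\gamma_\ep^0=\ep,\qquad\gamma_\ep^1=0,\qquad u_0^\ep=0,\qquad f^\ep=\ep^{-1+\alpha/2}\phi_*.
\]
Then \eqref{Old} and the assumptions of \cite{M3} on the friction hold. Also $M_\tau f^\ep=0$, so $v^\ep=0$. Testing \eqref{Weak} with $k=e_3\times x$ gives
\begin{multline*}
(u^\ep(T),k)_\ep+\int_0^T(u^\ep,k)_{L^2(\Gamma_\ep^0)}\,dt\\
=T\ep^{-1+\alpha/2}\|e_3\times y\|_0^2\int_0^1(s-\tfrac12)(1+\ep s)^3\,ds\geq C^{-1}\ep^{\alpha/2}.
\end{multline*}
By \eqref{Poin} and \eqref{Apr}, the left-hand side is at most $C\sup_{[0,T]}\|M_\tau u^\ep\|_0+C\ep$. Since $\ep=o(\ep^{\alpha/2})$, the claim follows.
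\end{proof}

\end{document}
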